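\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tw}[1]{\C\langle #1\rangle}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\ind{{\rm ind}}
\def\Rep{{\rm Rep}}
\def\Br{{\rm Br}}
\def\Fr{{\rm Fr}}
\def\nr{{\rm nr}}
\def\aff{{\rm aff}}
\def\der{{\rm der}}
\def\cH{{\mathcal H}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}

\begin{document}

\title[Explicit Hecke algebras in inner type $A$]{Explicit Hecke algebras\\ for $p$-adic groups of inner type $A$}
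\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe every Bernstein block of an inner form of $\SL_n$, and more generally of any
reductive group of inner type $A$ over a non-archimedean local field, by a twisted affine
Hecke algebra. All its ingredients, including the 2-cocycle, are computed from Langlands
parameters and Hasse invariants.

A block turns out to be determined by its Bernstein datum together with one Brauer class.
That class vanishes precisely when the block comes from a crossed product of an affine Hecke
algebra by a finite group. For $\SL_m(D)$ we find all the orders that it can have.
In particular, all blocks of $\SL_m(D)$ come from crossed products if and only if $m\le 2$ or
the degree of $D$ is prime to $p(q-1)$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Consider a non-archimedean local field $F$, whose residue field has cardinality $q$ and
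characteristic $p$, and a central division algebra $D$ over $F$, of degree $d$ and Hasse
invariant $h/d$. Put $G=\GL_m(D)$ and $G^\sharp=\SL_m(D)$. Each Bernstein block $\Rep^\fs(G)$
is the module category of a tensor product of affine Hecke algebras of type $\GL$
\cite{Sec,SeSt}. Our aim is an equally complete answer for $G^\sharp$.

The split case was studied by Goldberg and Roche \cite{GoRo}. For arbitrary $D$, Aubert, Baum,
Plymen and Solleveld \cite[Theorem 1]{ABPS1} considered the product of all blocks of $G^\sharp$
that lie under $\fs$. They showed that it is governed by finitely many copies of an algebra
\[
\big(\cH(T_\fs^\sharp,W_\fs,q_\fs)\otimes\End_\C(V_\mu)\big)^{X'}\rtimes\mf R_\fs^\sharp .
\]
The space $V_\mu$ is built from a type for $G$, and the finite groups $X'$ and
$\mf R^\sharp_\fs$ act projectively on it through intertwining operators. The resulting 2-cocycle
is identified there on stabilizers of points, but not globally. This led to a classification of
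the irreducible representations \cite{ABPS3}. Aubert, Moussaoui and Solleveld \cite{AMS} then
built a Hecke algebra from Langlands parameters which has the correct modules of finite length.
They also found that it is not always Morita equivalent with the block.

For general reductive groups the shape of the answer is now known. After work of Solleveld
\cite{Sol} and of Adler--Fintzen--Mishra--Ohara \cite{AFMO}, types for all blocks were constructed
by Nie \cite{Nie1} and by Yu--Yu \cite{YuYu}, and Nie \cite{Nie2} proved that his types have Hecke
algebras of the form $\cH(W_\aff,q)\rtimes\C[\Omega,\kappa]$. In these theorems $\kappa$ is defined
by products of intertwining operators, and is not computed. For supercuspidal blocks Abe and Ohara
\cite{AbOh} conjecture a description of the twist on the Galois side, which they prove in the
non-singular case. Solleveld \cite[Introduction]{Sol} has asked how such cocycles are related to
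the inner twist.

We compute $\Omega$ and $\kappa$ for all blocks of $G^\sharp$. The class $\fs$ is given by
pairwise inertially inequivalent supercuspidal representations $\omega_i$ of $\GL_{m_i}(D)$,
$i\in I$, with multiplicities $e_i$. The Langlands parameter of $\omega_i$ is
$\sigma_i\otimes{\rm Sym}^{l_i-1}$, where $\sigma_i$ is an irreducible representation of the Weil group.
Let $t_i$ be the number of unramified characters that fix $\sigma_i$. Let $\Sigma_i$ be the
representation of the Weil group compactly induced from one inertial constituent of $\sigma_i$.
Its endomorphism ring is $\C[y_i^{\pm1}]$.

Let $\Gamma$ be the finite group of characters of $F^\times$ that are trivial on a fixed uniformizer
and stabilize $\fs$. It permutes $I$, and we choose isomorphisms
$a_\gamma:\Sigma_i\otimes\gamma\to\Sigma_{\gamma i}$. Then $a_\gamma a_{\gamma'}a_{\gamma\gamma'}^{-1}$
acts on $\Sigma_i$ by a monomial $c_i(\gamma,\gamma')$ in $y_i$. We form the group generated by
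$\C^\times$, by commuting elements $\varrho_i$ and by elements $N_\gamma$. Here $N_\gamma$ conjugates the
$\varrho_i$ as $a_\gamma$ conjugates the $y_i$, and
\[
N_\gamma N_{\gamma'}=\prod\nolimits_{i\in I}c_i(\gamma,\gamma')(\varrho_i)^{h m_i e_i}\;N_{\gamma\gamma'} .
\]
This group has a degree map to $\Z$, with kernel $\mc E^\sharp$. The blocks under $\fs$ are separated
by the characters $\psi$ of an explicit abelian subgroup $\mc N_1\subset\mc E^\sharp$. The group
$Z_{\mc E^\sharp}(\mc N_1)/\ker\psi$ is a central extension of a discrete group $\Omega_\psi$ by $\C^\times$,
and we call its class $\kappa_\psi$. With small changes the recipe applies to every connected
reductive group of \emph{inner type $A$}. By that we mean that the adjoint group is a product of
Weil restrictions of groups ${\rm PGL}_m(D)$.

\begin{thmintro}\label{thm:1}
\textup{[see Theorem \ref{thm:main}.]}\\
Let $\ft$ be an inertial class of $G^\sharp$, or of any group of inner type $A$, which lies under $\fs$.
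For a suitable $\psi$, the endomorphism algebra of Bernstein's progenerator of the block $\ft$ is
\[
\mc A_\ft\;\cong\;\Big(\bigotimes\nolimits_{i\in I}\cH\big(\widetilde A_{e_i-1},q^{t_il_i}\big)\Big)
\rtimes\C[\Omega_\psi,\kappa_\psi] .
\]
For $G^\sharp$ every $\psi$ is suitable.
\end{thmintro}

There is no condition on $p$ or on the characteristic of $F$. The algebra $\mc A_\ft$ is also the
Hecke algebra of Nie's type, see Remark \ref{rem:types}.

Next we ask what the twist means for the category. The \emph{Bernstein datum} of $\ft$ consists of
the torus $T_\ft$, the finite group $W_\ft=W_\fs\rtimes\mf R_\ft$ acting on it, and the simple roots of
$W_\fs$ with their parameters. Over the function field of $T_\ft/W_\ft$ the algebra $\mc A_\ft$ becomes
central simple. Let $\beta_\ft$ be its Brauer class.

\begin{thmintro}\label{thm:2}
\textup{[see Theorem \ref{thm:Morita}.]}\\
Two blocks with the same Bernstein datum are equivalent, linearly over their centre, if and only if
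their Brauer classes agree. The algebra $\mc A_\ft$ is Morita equivalent with a crossed product of an
affine Hecke algebra by a finite group if and only if $\beta_\ft=0$.
\end{thmintro}

For supercuspidal blocks the role of the Brauer class was brought out in \cite{AbOh}. That blocks of
$G^\sharp$ need not come from crossed products was observed in \cite[Example 5.5]{ABPS1}, for $m=5$ and
$d=2$. We can say exactly for which groups this happens. Let $d_F=\gcd(d,p^d(q-1))$. It is the largest
divisor of $d$ that is the order of a character of $\mf o_F^\times$.

\begin{thmintro}\label{thm:3}
\textup{[see Theorem \ref{thm:order}.]}\\
For $m\le2$ all blocks of $\SL_m(D)$ have $\beta_\ft=0$. For $m\ge3$ the orders of the classes $\beta_\ft$
are precisely the divisors of $d_F$. Hence all blocks of $\SL_m(D)$ come from crossed products if and
only if $m\le2$ or $\gcd(d,p(q-1))=1$.
\end{thmintro}

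The blocks that realize these orders are quantum tori (Example \ref{ex:torus}). They contain no
representation that is fixed by a nontrivial twist from $G$, so cocycles on point stabilizers do not
detect them. Earlier noncommutative examples of a related kind are in \cite[\S4.4]{HeVi} and \cite[\S2]{Sol}.

\medskip

The paper is organized as follows. Section \ref{sec:Galois} defines the algebras of Theorem \ref{thm:1}.
As in \cite{GoRo,HiSa,ABPS1}, we study restriction from $G$ through twists by characters. As in
\cite{Hei,Sol}, we use progenerators instead of types. There are three steps.
\begin{itemize}
\item Hiraga and Saito \cite{HiSa} computed the cocycle of a single supercuspidal representation.
In \S\ref{par:cusp} we spread their formula over a whole orbit of twists, by an algebraic form of
Shapiro's lemma.
\item In \S\ref{par:ind} we show that parabolic induction contributes nothing further to the cocycle.
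This needs a rigidity property of affine Hecke algebras, and control of the constants and signs
that arise from permuting the factors of a Levi subgroup.
\item In Section \ref{sec:Hecke} we restrict the progenerator and cut it into blocks.
\end{itemize}
Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec:Morita}, and Section \ref{sec:exa}
contains examples. We do not treat outer forms of type $A$, and we do not claim that the isomorphism in
Theorem \ref{thm:1} is canonical.

\section{Notations and conventions}\label{sec:not}

Representations are smooth and complex, $\ind$ is compact induction and $I_P^G$ is normalized parabolic
induction. For a reductive $p$-adic group $L$, let $L^1$ be the subgroup generated by the compact
subgroups and let $X_\nr(L)$ be the character group of $L/L^1$. Let $\ft=[L,\tau]_G$ be an inertial class,
$P=LU$ a parabolic subgroup and $\tau^1$ an irreducible constituent of $\tau|_{L^1}$. Then
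\[
\Pi_\ft=I_P^G\,\ind_{L^1}^L\tau^1=\ind_{L^1U}^G\tau^1
\]
is a finitely generated projective generator of $\Rep^\ft(G)$, see \cite[VI.10]{Ren} and \cite{Sol}.
So the block is equivalent to the category of right modules over $\mc A_\ft=\End_G(\Pi_\ft)$.

For a character $\gamma$, a \emph{$\gamma$-morphism} $a:V\to V'$ is a morphism $V\otimes\gamma\to V'$, that is,
$V'(g)a=\gamma(g)aV(g)$. These form a space $\Hom^\gamma(V,V')$. If a group $\mc E$ contains $\C^\times$ as a central
subgroup, $\tw{\mc E}$ is the quotient of its group algebra in which that subgroup is identified with
the scalars. Thus $\tw{\mc E}=\C[\mc E/\C^\times,\kappa]$, where $\kappa$ is the class of the extension.

\begin{lem}\label{lem:typeA}
Let $G^\flat$ be the group of rational points of a connected reductive group of inner type $A$.
Then $G^\flat=H/C$, where $H$ is a reductive subgroup of a product $G$ of groups $\GL_m(D)$, $H$ contains
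the derived group $G^\sharp$ of $G$, and $C\subset H\cap Z(G)$ is an induced torus.
\end{lem}
\begin{proof}
Let $\mb G_0$ be the product of Weil restrictions of groups $\GL_m(D)$ which has the same adjoint group as
$\mb G^\flat$. Let $\mb H$ be the fibre product of $\mb G^\flat$ and $\mb G_0$ over that adjoint group. It is a central
extension of $\mb G^\flat$ by the induced torus $\mb C=Z(\mb G_0)$, so $G^\flat=H/C$ by Hilbert 90. The central isogeny
$\mb H_\der\to\mb G_{0,\der}$ is an isomorphism, because its target is simply connected. Embed $\mb H/\mb H_\der$ in an
induced torus $\mb S$. Then $\mb H$ embeds in $\mb G=\mb G_0\times\mb S$.
\end{proof}

We keep the notations $G,G^\sharp,H,C,G^\flat$ throughout. The main case is $G=\GL_m(D)$, $H=G^\sharp$, $C=1$.
If $G$ has several factors, then $F,q,D,d,h$ and the fixed uniformizer $\varpi$ of $F$ refer to the factor at
hand. Characters of $F^\times$ are regarded as characters of $\GL_m(D)$ through the reduced norm, and as
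characters of the Weil group $\mb W_F$ through class field theory. Let $\mb I_F$ be the inertia group and let
$\Fr\in\mb W_F$ correspond to $\varpi$.

We write an inertial class for $G$ as $\fs=[L,\omega]_G$, with
\[
L=\prod\nolimits_{i\in I}L_i^{e_i},\qquad L_i=\GL_{m_i}(D),\qquad\omega=\bigotimes\nolimits_{i\in I}\omega_i^{\otimes e_i}.
\]
Here $L$ is block diagonal, and the $\omega_i$ in one factor of $G$ are pairwise inertially inequivalent. Let
$P=LU$ be block upper triangular, $M_i=\GL_{m_ie_i}(D)$, $M=\prod_iM_i$ and $W_\fs=\prod_iS_{e_i}$.
The Langlands parameter of $\omega_i$ is $\sigma_i\otimes{\rm Sym}^{l_i-1}$, with $l_i\dim\sigma_i=m_id$. The correspondence
commutes with twists, so $\omega_i$ and $\sigma_i$ have the same variety $T_i$ of unramified twists. Let $t_i$ be the
number of unramified characters that fix them. Then $\mc O(T_i)=\C[y_i^{\pm1}]$, where
$y_i(\omega_i\otimes\chi)=\chi(\varpi)^{t_i}$. We put
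\[
r_i=hm_i,\qquad q_i=q^{t_il_i}.
\]

As $L_i/L_i^1\cong\mb W_F/\mb I_F\cong\Z$, both $\omega_i|_{L_i^1}$ and $\sigma_i|_{\mb I_F}$ are sums of $t_i$ inequivalent
irreducible representations. We pick constituents $\omega_i^1,\sigma_i^1$ and set
\[
\Pi_i=\ind_{L_i^1}^{L_i}\omega_i^1,\qquad\Sigma_i=\ind_{\mb I_F}^{\mb W_F}\sigma_i^1=\bigoplus\nolimits_{b\in\Z}\Fr^b\cdot\sigma_i^1 .
\]
By Clifford theory both have endomorphism algebra $\mc O(T_i)$, in such a way that the fibre at a point of $T_i$ is
the corresponding irreducible representation. Moreover $\Sigma_i$ is free of rank $\dim\sigma_i$ over $\mc O(T_i)$.

For unramified $\chi$, multiplication of functions by $\chi$ is a $\chi$-endomorphism $A_\chi$ of $\Pi_i$ and of $\Sigma_i$.
We say that an operator $a$ has \emph{degree} $b$ if $A_\chi aA_\chi^{-1}=\chi(\varpi)^{-b}a$ for all $\chi$. For instance $y_i$ has
degree $t_i$.

The following two known results are our main input.

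\begin{thm}\label{thm:HS}
\textup{(\cite[Lemma 12.5]{HiSa}, and \cite[\S3]{ABPS2} in any characteristic.)}\\
Let $S$ be the finite group of characters of $F^\times$ that fix $\omega_i$. For $\gamma\in S$ choose nonzero
$\gamma$-endomorphisms of $\omega_i$ and of $\sigma_i$. They multiply up to 2-cocycles $\kappa(\omega_i)$ and $\kappa(\sigma_i)$, and
$\kappa(\omega_i)=\kappa(\sigma_i)^{r_i}$ in $H^2(S,\C^\times)$.
\end{thm}

The references phrase this as follows. For $n=m_id$, the elements of $\SL_n(\C)$ that conjugate the parameter to a
twist form an extension of $S$ by $\mu_n$. Its pushout along the character $z\mapsto z^{r_i}$ attached to the inner form is
$\kappa(\omega_i)$. Its pushout along the inclusion $\mu_n\subset\C^\times$ is clearly $\kappa(\sigma_i)$. Our sign convention for the Hasse
invariant is the one for which this holds.

Let $V_i$ be the $M_i$-representation parabolically induced from $\Pi_i^{\otimes e_i}$. The endomorphism $y_i$ of the
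$j$-th tensor factor induces $y_{i,j}\in\End_{M_i}(V_i)$.

\begin{thm}\label{thm:GL}
\textup{(\cite{Hei}; compare \cite[Th\'eor\`eme 4.6]{Sec} and \cite[\S5.1]{AMS}.)}\\
$\End_{M_i}(V_i)$ is the affine Hecke algebra of type $\GL_{e_i}$ with parameter $q_i$. That is, it is the tensor product,
as a vector space, of $\C[y_{i,1}^{\pm1},\dots,y_{i,e_i}^{\pm1}]$ and a finite Hecke algebra with generators $[s_{i,j}]$, $1\le j<e_i$.
For $s=s_{i,j}$, $\theta_s=y_{i,j}/y_{i,j+1}$, $q_s=q_i$ and any Laurent polynomial $f$:
\begin{equation}\label{eq:Bern}
([s]+1)([s]-q_s)=0,\qquad[s]f-s(f)[s]=(q_s-1)\frac{f-s(f)}{1-\theta_s}.
\end{equation}
\end{thm}

We recall some standard facts \cite{Lus}. The second relation says that
\[
\phi_s=(1-\theta_s)[s]-(q_s-1)
\]
satisfies $\phi_sf=s(f)\phi_s$. Once rational functions are allowed, the elements $\iota_s=(1-q_s\theta_s)^{-1}\phi_s$ extend to a
homomorphism $w\mapsto\iota_w$ on $S_{e_i}$, and the algebra becomes the crossed product of the function field by $S_{e_i}$. Put
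\[
\varrho_i=q_i^{(1-e_i)/2}\,y_{i,1}[s_{i,1}]\cdots[s_{i,e_i-1}].
\]
Then $\varrho_i^{e_i}=y_{i,1}\cdots y_{i,e_i}$ and
\begin{equation}\label{eq:IM}
\End_{M_i}(V_i)=\cH(\widetilde A_{e_i-1},q_i)\rtimes\langle\varrho_i\rangle .
\end{equation}
The first factor has generators $[s_{i,j}]$ with $j\in\Z/e_i\Z$ (none if $e_i=1$), and $\varrho_i$ conjugates $[s_{i,j}]$ to
$[s_{i,j+1}]$. We write $\cH_\aff=\bigotimes_i\cH(\widetilde A_{e_i-1},q_i)$.

\section{Algebras from Langlands parameters}\label{sec:Galois}

\subsection{A cocycle} \

Let $X$ be the group of characters of $G/G^\sharp$ that stabilize $\fs$. It is a complex algebraic group
$X=X_\nr(G)\times\Gamma$, where the finite group $\Gamma$ consists of the elements that are trivial on the chosen uniformizers.
Twisting gives an action of $X$ on $\bigsqcup_iT_i$, hence on $I$ and on
\[
\mc U=\prod\nolimits_i\mc O(T_i)^\times .
\]
The numbers $m_i,e_i,t_i,l_i,r_i$ are constant on $X$-orbits.

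For $\gamma\in\Gamma$ and $i\in I$ choose an integer $b(\gamma,i)$ and an isomorphism of $\mb I_F$-representations
$\sigma_i^1\otimes\gamma\to\Fr^{b(\gamma,i)}\cdot\sigma^1_{\gamma i}$. It extends to an invertible $\gamma$-morphism $\Sigma_i\to\Sigma_{\gamma i}$ of degree
$b(\gamma,i)$. Together these give an operator $a_\gamma$ on $\bigoplus_i\Sigma_i$. We take $a_1=1$, and $a_{\chi\gamma}=A_\chi a_\gamma$ for
$\chi\in X_\nr(G)$. Since $a_\gamma$ maps the fibre at $\pi$ to the fibre at $\pi\otimes\gamma$, we have $a_\gamma fa_\gamma^{-1}=\gamma\cdot f$ for
$f\in\mc U$. The equation
\begin{equation}\label{eq:c}
a_\gamma a_{\gamma'}=c(\gamma,\gamma')\,a_{\gamma\gamma'}
\end{equation}
defines a 2-cocycle $c=(c_i)_{i\in I}$ of $X$ with values in $\mc U$. Because the $a_\gamma$ have degrees, $c$ is a regular function on
$X\times X\times\bigsqcup_iT_i$. It equals 1 on $X_\nr(G)\times X$.

Now regard the $\varrho_i$ as commuting variables. We let $X$ act on the monomials $v=z\prod_i\varrho_i^{x_i}$ ($z\in\C^\times$, $x_i\in\Z$)
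as it does on monomials in the $y_i$. Let $\mc E$ be the group of symbols $vN_\gamma$, $\gamma\in X$, with
\begin{equation}\label{eq:E}
N_\gamma vN_\gamma^{-1}=\gamma\cdot v,\qquad
N_\gamma N_{\gamma'}=\prod\nolimits_ic_i(\gamma,\gamma')(\varrho_i)^{e_ir_i}\,N_{\gamma\gamma'} .
\end{equation}
It acts on $\cH_\aff$: the element $\varrho_i$ acts as in \eqref{eq:IM}, and $N_\gamma$ sends $[s_{i,j}]$ to $[s_{\gamma i,j}]$.

There is a homomorphism $\deg:\mc E\to G/G^1$ such that $N_\chi gN_\chi^{-1}=\chi(\deg g)^{-1}g$ for $\chi\in X_\nr(G)$. It is given by
\[
\deg\varrho_i=t_i,\qquad\deg N_{\chi\gamma}=\sum\nolimits_ie_ir_i\,b(\gamma,i)\qquad(\gamma\in\Gamma).
\]
If $G$ has several factors, the term with index $i$ lies in the copy of $\Z$ in $G/G^1$ that belongs to the factor containing $L_i$.

\subsection{Passage to the group $G^\flat$} \

Put $L_H=L\cap H$ and $L^\flat=L_H/C$. Irreducible representations of $L$ restrict to semisimple representations of finite
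length of any subgroup containing $L_\der$, and every irreducible representation of $L_H$ occurs in such a restriction
\cite[\S2]{Tad}. We say that $\ft=[L^\flat,\tau]_{G^\flat}$ \emph{lies under} $\fs$ if $\tau$ occurs in an unramified twist of $\omega$.
Every inertial class for $G^\flat$ lies under some $\fs$. We only consider such $\fs$, so $C\cap G^1$ acts trivially on $\omega$.

For $z\in C$ let $\zeta_{z,i}\in\mc O(T_i)^\times$ be the value at $z$ of the central character. On the Galois side this is the function
$\sigma\mapsto(\det\sigma)(z)^{l_i}$. Put $\zeta_z=\prod_i\zeta_{z,i}(\varrho_i)^{e_i}\in\mc E$. It has degree $zG^1$, it is 1 if $z\in G^1$, and
$\gamma\cdot\zeta_z=\gamma(z)^{-1}\zeta_z$. Let $X_\nr(G/H)$ be the group of unramified characters trivial on $H$. We define
\begin{equation}\label{eq:Eflat}
\mc E^\flat=\frac{\{vN_\gamma\in\mc E:\ \gamma|_H=1,\ \deg(vN_\gamma)\in HG^1/G^1\}}
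{\{\zeta_zN_\chi:\ z\in C,\ \chi\in X_\nr(G/H)\}} .
\end{equation}
The denominator is central in the numerator, meets $\C^\times$ trivially and acts trivially on $\cH_\aff$. For
$G^\flat=G^\sharp$ we get the group $\mc E^\sharp$ of elements $vN_\gamma$ of degree zero with $\gamma\in\Gamma$.

Let $\mc N\subset\mc E^\flat$ consist of the elements $vN_\gamma$ such that $\gamma$ fixes $I$ pointwise, $vN_\gamma$ acts trivially on $\cH_\aff$, and
$vN_\gamma$ has finite order modulo $\C^\times$.

\begin{lem}\label{lem:N}
$\mc N/\C^\times$ is a finite group. If $n\in\mc E$ lifts an element of $\mc N$, then $gng^{-1}n^{-1}\in\C^\times$ for all $g\in\mc E$.
\end{lem}
\begin{proof}
Let $\mc E_I$ be the normal subgroup of $\mc E$ where $\gamma$ fixes $I$ pointwise. For two such characters, $c_i(\gamma,\gamma')$ and
$c_i(\gamma',\gamma)$ have the same degree, so $\mc E_I/\C^\times$ is abelian. The corresponding subgroup of $\mc E^\flat/\C^\times$ is finitely
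generated, which gives the first claim. As $X$ is abelian, $n\mapsto gng^{-1}n^{-1}$ is a homomorphism from $\mc E_I/\C^\times$ to the
lattice generated by the $\varrho_i$. It kills the elements $\zeta_zN_\chi$, and therefore every element with a power of that form.
\end{proof}

Fix a maximal abelian subgroup $\mc N_1\subset\mc N$. For a character $\psi$ of $\mc N_1$ which is the identity on $\C^\times$ we put
\begin{equation}\label{eq:Epsi}
\mc E_\psi=Z_{\mc E^\flat}(\mc N_1)/\ker\psi,\qquad\Omega_\psi=\mc E_\psi/\C^\times,\qquad\tw{\mc E_\psi}=\C[\Omega_\psi,\kappa_\psi].
\end{equation}

\section{Twisted endomorphisms for general linear groups}\label{sec:GL}

Put $\omega^1=\bigotimes_i(\omega_i^1)^{\otimes e_i}$, $\Pi_L=\ind_{L^1}^L\omega^1$ and $\Pi=I_P^G\Pi_L=\ind_{L^1U}^G\omega^1$. In the last model we again
write $A_\chi$ for multiplication by $\chi\in X_\nr(G)$. This section determines the algebra
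\[
\mc B=\bigoplus\nolimits_{\gamma\in X}\Hom^\gamma(\Pi,\Pi).
\]
Up to Theorem \ref{thm:B} we assume that $G=\GL_m(D)$.

\subsection{Supercuspidal representations} \
\label{par:cusp}

\begin{lem}\label{lem:Shapiro}
Let $O\subset I$ be an $X$-orbit, $T_O=\bigsqcup_{i\in O}T_i$ and let $S\subset X$ be the stabilizer of a point $\pi_0\in T_O$. Let $u$ be a
regular 2-cocycle of $X$ with values in $\mc O(T_O)^\times$. If its value at $\pi_0$ is a coboundary on $S$, then $u$ is the coboundary
of a regular cochain.
\end{lem}
\begin{proof}
Write $u(\gamma,\gamma';\pi)=u(\gamma,\gamma')(\gamma\gamma'\pi)$. The cocycle identity reads
\[
u(\gamma,\gamma';\gamma''\pi)\,u(\gamma\gamma',\gamma'';\pi)=u(\gamma,\gamma'\gamma'';\pi)\,u(\gamma',\gamma'';\pi).
\]
By assumption $u(s,s';\pi_0)=\lambda(s)\lambda(s')/\lambda(ss')$ on $S$. The identity then shows that
$(x,z)\mapsto(xs,\,z\,u(x,s;\pi_0)/\lambda(s))$ is an action of $S$ on $X\times\C$. The quotient is a line bundle on $X/S=T_O$. It is
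trivial, because $T_O$ is a disjoint union of copies of $\C^\times$. Hence there is $f\in\mc O(X)^\times$ with
$f(xs)=f(x)u(x,s;\pi_0)/\lambda(s)$. Put
\[
g(\gamma,x\pi_0)=u(\gamma,x;\pi_0)\,f(x)/f(\gamma x).
\]
The cocycle identity for $(\gamma,x,s)$ shows that this depends only on $xS$, so $g$ is a regular unit on $X\times T_O$. The identity
for $(\gamma,\gamma',x)$ gives $u(\gamma,\gamma';\pi)=g(\gamma,\gamma'\pi)g(\gamma',\pi)/g(\gamma\gamma',\pi)$.
\end{proof}

\begin{prop}\label{prop:cusp}
There are invertible $\gamma$-morphisms $a'_\gamma:\Pi_i\to\Pi_{\gamma i}$, for $\gamma\in X$ and $i\in I$, such that on $\bigoplus_i\Pi_i$
\[
a'_\gamma a'_{\gamma'}=\big(c_i(\gamma,\gamma')^{r_i}\big)_{i\in I}\;a'_{\gamma\gamma'} .
\]
For $\chi\in X_\nr(G)$ they satisfy $a'_\chi=\chi(\varpi)^{k_i}A_\chi$ on $\Pi_i$, with integers $k_i$.
\end{prop}
\begin{proof}
First choose $a'_\gamma$ by the procedure that gave $a_\gamma$, with $(L_i,L_i^1,\omega_i^1)$ in place of $(\mb W_F,\mb I_F,\sigma_i^1)$. This yields a
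regular cocycle $c'$. On the stabilizer of the point $\omega_i$, the values of $c'$ and $c$ at that point are the cocycles of the
operators induced on the fibres $\omega_i$ and $\sigma_i$. By Theorem \ref{thm:HS} we may apply Lemma \ref{lem:Shapiro} to
$(c'_ic_i^{-r_i})_i$, on each orbit. Divide $a'_\gamma$ by the resulting cochain $g$. As $c(1,1)=c'(1,1)=1$, we have $g(1,\cdot)=1$. A regular
unit on $X_\nr(G)\times T_i$ is a monomial, so $g(\chi,\cdot)$ is a fixed power of $\chi(\varpi)$ on $T_i$.
\end{proof}

\subsection{Parabolic induction} \
\label{par:ind}

Let $Q$ be a parabolic subgroup with a block diagonal Levi factor $M'$, and let $n$ be a permutation matrix normalizing $M'$.
Let $a:V\to V'$ be a linear map of $M'$-representations with $V'(ngn^{-1})a=\gamma(g)aV(g)$. Then
\[
(a_*\Phi)(g)=\gamma(g)\,a\,\Phi(n^{-1}g)
\]
is a $\gamma$-morphism $I_Q^GV\to I^G_{nQn^{-1}}V'$. For a second such triple $(\tilde a,\tilde n,\tilde\gamma)$ one computes
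\begin{equation}\label{eq:sign}
a_*\tilde a_*=\tilde\gamma(n)^{-1}(a\tilde a)_* .
\end{equation}
In particular, with $n=1$, any $a\in\Hom^\gamma(\Pi_i,\Pi_{\gamma i})$ gives $a^{\times}=(a^{\otimes e_i})_*\in\Hom^\gamma(V_i,V_{\gamma i})$, and
$a\mapsto a^\times$ is multiplicative. For $f\in\mc O(T_i)^\times$ we get the central element
\begin{equation}\label{eq:times}
f^\times=f(y_{i,1})\cdots f(y_{i,e_i})=f(\varrho_i)^{e_i}.
\end{equation}

\begin{lem}\label{lem:rigid}
The generators in Theorem \ref{thm:GL} can be chosen so that $a^\times[s_{i,j}]=[s_{\gamma i,j}]a^\times$ for all $\gamma\in X$ and all invertible
$a\in\Hom^\gamma(\Pi_i,\Pi_{\gamma i})$.
\end{lem}
\begin{proof}
Fix $i$, choose generators for it and write $e=e_i$. We claim that an automorphism $\alpha$ of $\End_{M_i}(V_i)$ which fixes all $y_{i,j}$
is conjugation by a monomial $y^x$, for a unique $x\in\Z^e/\Z(1,\dots,1)$.

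The elements $b$ with $bf=s(f)b$ for all $f$ are rational multiples $g\phi_s$. As $q_i\ne1$, such a multiple lies in the Hecke algebra
only if $g$ is a Laurent polynomial. Hence $\alpha(\phi_s)=g\phi_s$ with a unit $g$, and
\[
\alpha([s])=g[s]+(q_i-1)(1-g)/(1-\theta_s).
\]
So $1-\theta_s$ divides $1-g$, which forces $g$ to be a power of $\theta_s$. Conjugation by $y^x$ multiplies $\phi_{s_{i,j}}$ by
$\theta_{s_{i,j}}^{x_j-x_{j+1}}$, and the claim follows.

Let $\mc G$ be the group of all invertible $\gamma$-endomorphisms of $\Pi_i$, with $\gamma$ in the stabilizer $X_i$ of $i$. For $a\in\mc G$ we have
$ay_ia^{-1}=zy_i$ with $z\in\C^\times$. Let $\alpha_z$ be the automorphism that multiplies each $y_{i,j}$ by $z$ and fixes each $[s_{i,j}]$. By the claim
${\rm Ad}(a^\times)=\alpha_z\circ{\rm Ad}(y^{x(a)})$. These two factors commute, so $a\mapsto x(a)$ is a homomorphism. By \eqref{eq:times} it
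vanishes on $\mc O(T_i)^\times$, so it factors through $X_i$. But $X_i$ is the product of $\C^\times$ and a finite group, and has no nonzero
homomorphism to a lattice. Thus $a^\times$ commutes with the $[s_{i,j}]$ for all $a\in\mc G$.

For the other indices in the orbit of $i$, transport the generators by any $a^\times$. By the above, the result does not depend on $a$.
\end{proof}

We fix such generators. Put $\fs_M=[L,\omega]_M$. The stabilizer of $[L,\omega]_L$ in $N_G(L)$ lies in $M$. So for every parabolic
subgroup $Q$ with Levi factor $M$, the functor $I_Q^G:\Rep^{\fs_M}(M)\to\Rep^\fs(G)$ is an equivalence \cite{Roc}. Its inverse is its
left adjoint, the $\fs_M$-part of the Jacquet functor $r_Q$. The same holds for twists and conjugates of $\fs_M$.

\begin{lem}\label{lem:J}
For parabolic subgroups $Q,Q',Q''$ with Levi factor $M$ there are isomorphisms $J_{Q'|Q}:I_Q^G\to I_{Q'}^G$ of functors on
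$\Rep^{\fs_M}(M)$ such that:
\enuma{
\item $a_*J_{Q'|Q}=J_{nQ'n^{-1}|nQn^{-1}}\,a_*$ for all invertible $a$ as above between objects of $\Rep^{\fs_M}(M)$;
\item $J_{Q''|Q'}J_{Q'|Q}$ is a positive constant times $J_{Q''|Q}$.
}
\end{lem}
\begin{proof}
Consider the filtration of $r_{Q'}I_Q^GV$ from the geometric lemma. By the condition on the stabilizer, only the subquotient
belonging to $QQ'$ has a nonzero $\fs_M$-part. Integration over $(U_Q\cap U_{Q'})\backslash U_{Q'}$ identifies that subquotient with $V$.
Here we give the intersections of the unipotent groups with $\GL_m(\mf o_D)$ volume 1. Frobenius reciprocity now yields $J_{Q'|Q}$,
which is invertible because $I_{Q'}^G$ is an equivalence. Characters of $G$ are trivial on unipotent subgroups and permutation
matrices preserve the measures, which gives (a).

The operator $J_{Q''|Q}^{-1}J_{Q''|Q'}J_{Q'|Q}$ is an automorphism of an equivalence. So it is a unit in the Bernstein centre of $\fs_M$,
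hence a constant times a monomial in the $y_{i,j}$. On $I^M_{P\cap M}(\omega\otimes\chi)$, with $\chi$ in general position, our operators are the
standard intertwining operators \cite[IV.1]{Wal}. There the unit is, up to a positive constant, the inverse of a product of
Harish-Chandra $\mu$-functions \cite[IV.3]{Wal}. It is therefore positive when $\omega\otimes\chi$ is unitary \cite[V.2]{Wal}. A multiple of a
monomial with that property is a positive constant.
\end{proof}

For $\gamma\in X$ let $n_\gamma$ be the block permutation matrix that moves each $M_i$ to $M_{\gamma i}$. The map $\gamma\mapsto n_\gamma$ is a
homomorphism, trivial on $X_\nr(G)$.

\begin{lem}\label{lem:sign}
The bicharacter $\nu(\gamma,\gamma')=\gamma'(n_\gamma)\in\{\pm1\}$ is inflated from $\Gamma$, and its class in $H^2(\Gamma,\C^\times)$ is trivial.
\end{lem}
\begin{proof}
The reduced norm of $n_\gamma$ is $\prod_O{\rm sgn}(\gamma|O)^{m_ie_id}$, where $O$ runs over the orbits in $I$ and $i\in O$. This gives the first
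claim. If $\nu\neq1$, there is an orbit $O=\Gamma/\Gamma_i$ with $m_ie_id$ odd, on which some element of $\Gamma$ is an odd permutation. Then
$\Gamma/\Gamma_i$ has a cyclic Sylow 2-subgroup. Comparing central characters on $\mf o_F^\times$ shows that $\gamma^{m_id}=1$ for $\gamma\in\Gamma_i$, so
$|\Gamma_i|$ is odd. Hence $\Gamma$ has a cyclic Sylow 2-subgroup and $H^2(\Gamma,\C^\times)$ has odd order. As $\nu^2=1$, its class is trivial.
\end{proof}

\begin{thm}\label{thm:B}
Let $G$ be any product of groups $\GL_m(D)$. There is an isomorphism of $X$-graded algebras $\mc B\cong\cH_\aff\rtimes\tw{\mc E}$, which
sends $A_\chi$ to $N_\chi$ and $\Pi(z)$ to $\zeta_z$ for $\chi\in X_\nr(G)$, $z\in C$.
\end{thm}
\begin{proof}
Both sides are tensor products over the factors of $G$, so we may construct the isomorphism for one factor. Let $Q=PM$ and
$\Pi_M=\bigotimes_iV_i$. Then $\Pi=I_Q^G\Pi_M$ and $\End_G(\Pi)=\bigotimes_i\End_{M_i}(V_i)$. Let $\mb a_\gamma:\Pi_M\to\Pi_M$ be the tensor product of
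the maps $(a'_\gamma)^\times:V_i\to V_{\gamma i}$, and put
\[
N'_\gamma=J_{Q|n_\gamma Qn_\gamma^{-1}}\circ(\mb a_\gamma)_*\in\Hom^\gamma(\Pi,\Pi).
\]
This is invertible, so $\mc B=\bigoplus_\gamma\End_G(\Pi)N'_\gamma$. As $J$ is natural, $N'_\gamma$ conjugates $\End_G(\Pi)$ in the same way as $\mb a_\gamma$.
By Lemma \ref{lem:rigid} it sends $[s_{i,j}]$ to $[s_{\gamma i,j}]$ for $j\ne0$. It therefore sends $\varrho_i$ to $\gamma\cdot\varrho_i$, and $[s_{i,0}]$ to $[s_{\gamma i,0}]$.
From Lemma \ref{lem:J}, Proposition \ref{prop:cusp}, \eqref{eq:sign} and \eqref{eq:times} we get
\[
N'_\gamma N'_{\gamma'}=\epsilon(\gamma,\gamma')\,\nu(\gamma,\gamma')\prod\nolimits_ic_i(\gamma,\gamma')(\varrho_i)^{e_ir_i}\,N'_{\gamma\gamma'},
\]
where $\epsilon(\gamma,\gamma')>0$ depends only on $n_\gamma$ and $n_{\gamma'}$. By associativity $\epsilon$ is a cocycle, and $H^2(\Gamma,\R_{>0})=0$. In view
of Lemma \ref{lem:sign} we can remove $\epsilon\nu$ by rescaling $N'_\gamma$ with a function on $\Gamma$. After that $N'_\chi=\chi(\varpi)^kA_\chi$, where
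$k=\sum_ie_ik_i$. So the operators $N_\gamma=\gamma(\varpi)^{-k}N'_\gamma$ satisfy \eqref{eq:E}, and $N_\chi=A_\chi$. Now \eqref{eq:IM} gives the isomorphism.
Finally, $z$ acts on $\Pi$ as $\prod_{i,j}\zeta_{z,i}(y_{i,j})=\zeta_z$.
\end{proof}

We also need the Bernstein presentation of $\mc B$. Let $Y$ be the lattice of monomials $y^x$ in the $y_{i,j}$, and let
$\mc M=\bigsqcup_{\gamma\in X}\C^\times YN_\gamma$. Let $\mc L\subset\mc M$ be the subgroup where $\gamma$ fixes $I$ pointwise. Multiplication is a linear bijection
\begin{equation}\label{eq:BM}
\tw{\mc M}\otimes\cH(W_\fs,q)\to\mc B .
\end{equation}
We define $\mc M^\flat,\mc L^\flat,\mc M_\psi,\mc L_\psi$ as in \eqref{eq:Eflat} and \eqref{eq:Epsi}. This makes sense, since $\mc N\subset\mc L^\flat$ and
$\mc N$ commutes with $\mc M^\flat$ up to scalars by Lemma \ref{lem:N}. The elements of $\mc L$ are induced from operators on $\Pi_L$, which are
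tensor products of operators with a degree.

\section{The structure of the Hecke algebras}\label{sec:Hecke}

We have $L_H^1=L^1\cap H$, because $L^1/L_\der$ is compact. Further $L^{\flat1}$ is the preimage of the torsion subgroup of $L_H/L_H^1C$.
Extend $\omega^1|_{L_H^1}$ trivially to $L_H^1C$, and put
\[
\xi=\ind_{L_H^1C/C}^{L^{\flat1}}\omega^1,\qquad\Pi^\flat=\ind_{L^{\flat1}U}^{G^\flat}\xi .
\]
The representation $\xi$ is semisimple of finite length, so $\Pi^\flat$ is a finite sum of progenerators $\Pi_\ft$ with $\ft$ under $\fs$.

\begin{prop}\label{prop:res}
$\End_{G^\flat}(\Pi^\flat)\cong\cH_\aff\rtimes\tw{\mc E^\flat}$.
\end{prop}
\begin{proof}
Let $G'=HG^1$ and let $\Pi'\subset\Pi$ be the space of functions supported on $G'$. It is the fixed space of the $A_\chi$ with
$\chi\in X_\nr(G/H)$, and $\Pi=\ind_{G'}^G\Pi'$. Since $G'=L^1H$, restriction of functions identifies $\Pi'|_H$ with
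$\Pi_H=\ind^H_{L_H^1U}\omega^1$. This is a finitely generated projective $H$-representation.

The compact abelian group $G'/H$ acts on $\End_H(\Pi')$ by conjugation. The action is smooth, for an endomorphism is fixed by
any subgroup that fixes a finite set of generators and their images. Hence $\End_H(\Pi')$ is the direct sum of the spaces
$\Hom^\gamma_{G'}(\Pi',\Pi')$, over the characters $\gamma$ of $G'/H$.

Such a $\gamma$ extends to $G/H$, uniquely up to $X_\nr(G/H)$. Fix an extension. By Frobenius reciprocity every element of
$\Hom^\gamma_{G'}(\Pi',\Pi')$ extends uniquely to $\Hom^\gamma(\Pi,\Pi)$, a space which vanishes unless $\gamma\in X$. In this way we get exactly the
operators that preserve all translates of $\Pi'$, that is, those which commute with $A_\chi$ for $\chi\in X_\nr(G/H)$. These $A_\chi$ restrict to
the identity on $\Pi'$. By Theorem \ref{thm:B} they commute with $\cH_\aff$, and they commute with $g\in\mc E$ if and only if
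$\deg g\in HG^1/G^1$. This proves the proposition for $C=1$.

In general $\Pi^\flat$ is the space of $C$-coinvariants of $\Pi_H$. As $\Pi_H$ is finitely generated and projective, $\End(\Pi^\flat)$ is the
quotient of $\End_H(\Pi_H)$ by the central elements $\Pi(z)-1=\zeta_z-1$, $z\in C$.
\end{proof}

\begin{lem}\label{lem:xi}
The subalgebra $\End_{L^{\flat1}}(\xi)$ of $\End_{G^\flat}(\Pi^\flat)$ equals $\tw{\mc N}$.
\end{lem}
\begin{proof}
We have $L/L_H=G/H$ and $L/L_HL^1=G/HG^1$. For a character $\gamma$ of $G/H$, the space $\Hom^\gamma(\Pi_L,\Pi_L)$ is $\C[Y]N_\gamma$ if $\gamma$
stabilizes every $T_i$, and zero otherwise. So the previous proof, applied to $L$, gives
\begin{equation}\label{eq:EndL}
\End_{L^\flat}\big(\ind_{L^{\flat1}}^{L^\flat}\xi\big)=\tw{\mc L^\flat}.
\end{equation}
Each element of $\mc L^\flat$ translates supports, which defines a homomorphism $\mc L^\flat/\C^\times\to L^\flat/L^{\flat1}$. Its kernel and cokernel
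are finite, because $\Gamma$ is finite and $Y$ embeds in $L/L^1$ with finite index. Hence the kernel is the torsion subgroup. It spans the
endomorphisms that preserve supports, which is $\End_{L^{\flat1}}(\xi)$.

If $y^xN_\gamma$ is a torsion element, a power of it lies in $\C^\times\zeta_zN_\chi$. Both $\zeta_z$ and the cocycle in \eqref{eq:E} are
$W_\fs$-invariant, so $x$ is $W_\fs$-invariant. Thus $y^x$ is a monomial in the $\varrho_i^{e_i}$, and the torsion subgroup is $\mc N/\C^\times$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\ft$ be an inertial class for $G^\flat$ which lies under $\fs$. There is a character $\psi$ of $\mc N_1$ such that
\[
\mc A_\ft\cong\cH_\aff\rtimes\C[\Omega_\psi,\kappa_\psi].
\]
Every $\psi$ occurs for some $\ft$. If $C=1$, the isomorphism holds for all $\ft$ and $\psi$.
\end{thm}
\begin{proof}
Let $e_\psi\in\tw{\mc N_1}$ be the idempotent of $\psi$. It commutes with $\cH_\aff$. By Lemma \ref{lem:N} an element $g\in\mc E^\flat$
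conjugates $e_\psi$ to some $e_{\psi'}$, and $\psi'=\psi$ if and only if $g$ centralizes $\mc N_1$. With Proposition \ref{prop:res} we find
\[
\End_{G^\flat}(e_\psi\Pi^\flat)=e_\psi\big(\cH_\aff\rtimes\tw{\mc E^\flat}\big)e_\psi=\cH_\aff\rtimes\tw{\mc E_\psi}.
\]
In the same way $e_\psi\tw{\mc N}e_\psi=\C e_\psi$, since $\mc N_1$ is maximal abelian. By Lemma \ref{lem:xi}, $\xi=\bigoplus_\psi e_\psi\xi$ is therefore a
decomposition into irreducibles, and each $e_\psi\Pi^\flat$ is some $\Pi_\ft$.

Conversely, let $\ft=[L^\flat,\tau]_{G^\flat}$ lie under $\fs$. Conjugation by an element of $L$ is an automorphism of $G^\flat$, so it does not
change $\mc A_\ft$. As $\omega|_{L^1}$ is a sum of $L$-conjugates of $\omega^1$, we may thus assume that $\tau^1$ and $\omega^1$ have a common constituent
over $L_H^1$. Then $\tau^1\cong e_\psi\xi$ for some $\psi$. If $C=1$, all constituents of $\xi=\omega^1|_{L_H^1}$ are $L$-conjugate, which gives the last claim.
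\end{proof}

\begin{rem}\label{rem:types}
Let $(J^0,\lambda^0)$ be the type for $[L^\flat,\tau]_{L^\flat}$ used in \cite{Nie2}. By \cite[\S2.3]{Nie2} it induces irreducibly to $L^{\flat1}$. By
\cite[Proposition 4.1]{Nie2} and second adjointness, Nie's $\ft$-type therefore induces to $\Pi_\ft$. So Theorem \ref{thm:main} computes
the Hecke algebra of that type.
\end{rem}

\section{Morita equivalences}\label{sec:Morita}

\subsection{The Brauer class of a block} \

Fix $\ft$ and $\psi$ as in Theorem \ref{thm:main} and write $\mc A=\mc A_\ft$. Using \eqref{eq:BM} in Section \ref{sec:Hecke} we get, as vector spaces,
\[
\mc A=\tw{\mc M_\psi}\otimes\cH(W_\fs,q).
\]
Put $\mc Q=\tw{\mc L_\psi}$, $\mf R_\ft=\mc M_\psi/\mc L_\psi$ and $W=W_\ft=W_\fs\rtimes\mf R_\ft$, where $\mf R_\ft$ acts by permuting $I$. Then $\mc A$ is free of
rank $|W|$ over $\mc Q$.

By \eqref{eq:EndL}, $\mc Q$ is the algebra of the supercuspidal block $[L^\flat,\tau]_{L^\flat}$. It is a twisted group algebra of a sublattice of
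finite index in $L^\flat/L^{\flat1}$. Its commutators are roots of unity, because $Y$ is commutative. So $\mc Q$ is a domain, its centre is a
Laurent polynomial ring $R=\mc O(T_\ft)$, and $\mc Q$ is an Azumaya algebra over $R$, say of degree $\delta$.

For a root $\alpha$ of $W_\fs$, the monomial $\theta_\alpha=y_{i,j}/y_{i,j'}$ commutes with $\mc L$, so it lies in $R$. The group $W_\fs$ acts on $\mc Q$ by
permuting the $y_{i,j}$ and fixing the $N_\gamma$. The reflection $s_\alpha$ multiplies each element of $\mc L_\psi$ by a power of $\theta_\alpha$, so
\begin{equation}\label{eq:triv}
s_\alpha\text{ acts trivially on }\mc Q/(1-\theta_\alpha)\mc Q .
\end{equation}
Together with conjugation by $\mc M_\psi$ this gives an action of $W$ on $R$. It is faithful, as $W\subset N_G(L)/L$ acts faithfully on
$L^\flat/L^{\flat1}$. Let $K$ and $k$ be the fraction fields of $R$ and of $Z=R^W$. A subscript $k$ will denote $\otimes_Zk$.

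\begin{lem}\label{lem:generic}
\enuma{
\item $Z$ is the centre of $\mc A$, and $\mc A_k$ is a central simple $k$-algebra of degree $|W|\delta$.
\item The group $\mc W\subset\mc A_k^\times$ generated by $\mc M_\psi$ and the $\iota_w$ is an extension of $W$ by $\mc L_\psi$. For any lifts $u_w\in\mc W$ we have
$\mc A_k=\bigoplus_{w\in W}\mc Q_ku_w$.
\item $u_w\iota_{s_\alpha}u_w^{-1}$ is $\iota_{s_{w\alpha}}$ times a power of $\theta_{w\alpha}$.
}
\end{lem}
\begin{proof}
Any $f\in Z$ commutes with $\mc M_\psi$ and with $\phi_s$. So $(1-\theta_s)([s]f-f[s])=0$, and $f$ is central because $\mc A$ is free over the
domain $\mc Q$. Now $R_k=K$, so the $\iota_w$ exist in $\mc A_k$, and
\begin{equation}\label{eq:DL}
[s]=\frac{q_s-1}{1-\theta_s}+\frac{1-q_s\theta_s}{1-\theta_s}\,\iota_s .
\end{equation}
Conjugation by $\iota_w$ induces the action of $w$ on $\mc Q$. Conjugation by $N_\gamma$ permutes the $\iota_w$, and conjugation by $y^x$ multiplies
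$\iota_{s_\alpha}$ by a power of $\theta_\alpha$. With \eqref{eq:DL} and a dimension count this proves (b) and (c). Thus $\mc A_k$ is a crossed product of the
division algebra $\mc Q_k$ by a group that acts faithfully on its centre $K$. Such an algebra is central simple over $K^W=k$. The centre
of $\mc A$ lies in $k$ and is integral over the normal ring $Z$, so it equals $Z$.
\end{proof}

By part (a), $W_\ft$ is the finite group that Bernstein attaches to $\ft$. We define
\[
\beta_\ft=[\mc A_k]\in\Br(k).
\]
The Bernstein datum of $\ft$ is the variety $T_\ft$ with its action of $W_\fs\rtimes\mf R_\ft$, together with the pairs $(\theta_s,q_s)$ for the
simple reflections $s$. The relations \eqref{eq:Bern} attach to it an algebra $\cH(T_\ft,W_\fs,q)=R\otimes\cH(W_\fs,q)$, on which $\mf R_\ft$ acts.
Choosing a base point of $T_\ft$ at which all $\theta_s$ equal 1 exhibits it as an affine Hecke algebra.

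\subsection{Classification of blocks} \

By a \emph{crossed product of an affine Hecke algebra by a finite group} we mean an algebra $\cH'\rtimes\Gamma'$. Here
$\cH'=\mc O(T')\otimes\cH(W',q')$ is any affine Hecke algebra with positive parameters, and the finite group $\Gamma'$ stabilizes $\mc O(T')$ and
permutes the generators $[s]$ of $\cH(W',q')$. The action on $T'$ need not be faithful, and need not have a fixed point.

\begin{thm}\label{thm:Morita}
\enuma{
\item Let $\ft,\ft'$ be inertial classes for two groups of inner type $A$, and suppose that their Bernstein data are identified. There is
a $Z$-linear Morita equivalence between $\mc A_\ft$ and $\mc A_{\ft'}$ if and only if $\beta_\ft=\beta_{\ft'}$.
\item The following are equivalent:
\begin{itemize}
\item[(i)] $\beta_\ft=0$;
\item[(ii)] $\mc A_\ft$ is Morita equivalent with $\cH(T_\ft,W_\fs,q)\rtimes\mf R_\ft$;
\item[(iii)] $\mc A_\ft$ is Morita equivalent with some crossed product of an affine Hecke algebra by a finite group.
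\end{itemize}
}
\end{thm}
\begin{proof}
(a) A $Z$-linear Morita equivalence localizes to one over $k$, so the condition is necessary. Suppose that $\beta_\ft=\beta_{\ft'}$, and mark
objects that belong to $\ft'$ with a prime. Let $V$ be an invertible $\mc A_k$-$\mc A'_k$-bimodule over $k$. Its dimension is $|W|^2\delta\delta'$. As a
module over $K\otimes_kK$ it decomposes as
\[
V=\bigoplus\nolimits_{w\in W}u_wV_1=\bigoplus\nolimits_{w\in W}V_1u'_w,\qquad V_1=\{v:fv=vf\text{ for all }f\in K\}.
\]
So $V_1$ is a $\mc Q_k$-$\mc Q'_k$-bimodule of dimension $\delta\delta'$ over $K$. The group $\Delta=\mc W\times_W\mc W'$ acts on it semilinearly, by
$(u,u')v=uvu'^{-1}$.

We first find a good lattice, by an argument that goes back to \cite{AuGo}. As $\mc L_\psi\times\mc L'_{\psi'}$ has finite index in $\Delta$, there is a
nonzero, finitely generated, $\Delta$-stable $R$-submodule $\mc P\subset V_1$. It is a $\mc Q$-$\mc Q'$-bimodule. Replace it by its bidual over $R$. The
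algebra $\mc Q\otimes_R\mc Q'^{\rm op}$ is Azumaya of degree $\delta\delta'$. So \'etale locally $\mc P$ is the standard module of a matrix algebra, tensored
with a reflexive module of rank one. The latter is a line bundle, since $R$ is regular. Hence $\mc P$ is an invertible $\mc Q$-$\mc Q'$-bimodule.

For a root $\alpha$, let $\hat s_\alpha$ be the involution of $\mc P$ given by $(\iota_{s_\alpha},\iota'_{s_\alpha})$. By \eqref{eq:triv} it induces a bimodule
automorphism of $\mc P/(1-\theta_\alpha)\mc P$. That is a sign on each component of the hypersurface $\theta_\alpha=1$. A component determines $\alpha$
up to sign. By Lemma \ref{lem:generic}.c the union, over all $\alpha$, of the components with sign $-1$ is $W$-stable. Let $\mf I\subset R$ be its
ideal. Since $s_\alpha(1-\theta_\alpha)=-\theta_\alpha^{-1}(1-\theta_\alpha)$, replacing $\mc P$ by $\mf I\mc P$ changes the sign on exactly these components. So we may
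assume that
\[
(1-\hat s_\alpha)\mc P\subset(1-\theta_\alpha)\mc P\quad\text{for all }\alpha .
\]
For a simple reflection $s$ and $v\in\mc P$, formula \eqref{eq:DL} now gives
\[
[s]\,v-\hat s(v)\,[s]'=(q_s-1)\frac{v-\hat s(v)}{1-\theta_s}\in\mc P .
\]
Also $u\mc P=\mc Pu'$ whenever $u\in\mc M_\psi$ and $u'\in\mc M'_{\psi'}$ have the same image in $\mf R_\ft$. Therefore $\mc A\mc P=\mc P\mc A'$. The surjections
from $\mc A\otimes_{\mc Q}\mc P$ and from $\mc P\otimes_{\mc Q'}\mc A'$ onto this bimodule are bijective, because they are so over $k$ and their sources are
torsion free over $Z$. The second description shows that $\mc P\mc A'$ is a progenerator for $\mc A'$. By the first, its endomorphism algebra is
\[
\Hom_{\mc Q'}(\mc P,\mc A\otimes_{\mc Q}\mc P)=\mc A\otimes_{\mc Q}\End_{\mc Q'}(\mc P)=\mc A .
\]
(b) Lemma \ref{lem:generic}, \eqref{eq:triv} and \eqref{eq:DL} also hold for $\mc A'=\cH(T_\ft,W_\fs,q)\rtimes\mf R_\ft$, with $\mc Q'=R$ and $\mc W'=R^\times\rtimes W$.
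Here $\mc A'_k=K\rtimes W$ is split. So the proof of (a) shows that (i) implies (ii), and (ii) trivially implies (iii).

In a crossed product $\cH'\rtimes\Gamma'$, let $e$ be the idempotent of the character $[s]\mapsto q'_s$, $\gamma\mapsto1$ of the semisimple algebra
$\cH(W',q')\rtimes\Gamma'$. The projective module generated by $e$ is free of rank one over $\mc O(T')$, so its endomorphism ring is commutative.
If (iii) holds, $\mc A$ therefore has a nonzero finitely generated projective module with a commutative endomorphism ring. Then so does
$\mc A_k$, which means that $\mc A_k$ is split.
\end{proof}

\subsection{The order of the Brauer class} \

\begin{thm}\label{thm:order}
Let $G^\sharp=\SL_m(D)$ and $d_F=\gcd(d,p^d(q-1))$.
\enuma{
\item $d_F\beta_\ft=0$ for every inertial class $\ft$ of $G^\sharp$.
\item If $m\le2$, then $\beta_\ft=0$ for every $\ft$.
\item If $m\ge3$, every divisor of $d_F$ is the order of some $\beta_\ft$.
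}
\end{thm}
\begin{proof}
(a) Choose $\mc O(T_i)$-bases of the $\Sigma_i$ and take determinants in \eqref{eq:c}. This shows that $(c_i^{\dim\sigma_i})_i$ is a coboundary. As
$dr_i=hl_i\dim\sigma_i$, the class of $(c_i^{r_i})_i$ in $H^2(\Gamma,\mc U)$ is killed by $d$. It is also killed by $|\Gamma|$, which divides $p^a(q-1)$ for some $a$.
So it is killed by $d_F$.

By Proposition \ref{prop:res}, $\End_{G^\sharp}(\Pi^\flat)$ is the degree zero part of $\bigoplus_{\gamma\in\Gamma}\End_G(\Pi)N_\gamma$. Let $\mc C$ be its localization at
the nonzero $W_\fs\rtimes\Gamma$-invariants of degree zero in $\C[Y]$. Then $\mc A_k=e_\psi\mc Ce_\psi$, so it suffices to show that $d_F$ kills the Brauer
classes of the simple factors of $\mc C$.

Let $K_0\subset\C(Y)$ be the field of functions of degree zero. Put $\Gamma_0=\{\gamma\in\Gamma:\deg N_\gamma\in\deg Y\}$ and $W_0=W_\fs\rtimes\Gamma_0$. Then
\[
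\mc C=\bigoplus\nolimits_{g\in W_0}K_0u_g,
\]
where $u_{w\gamma}$ is $\iota_wN_\gamma$ times a monomial of the opposite degree. Let $c_0\in H^2(W_0,K_0^\times)$ be the class of this crossed product.
Let $K_*\subset\C(Y)^\times$ be the group of functions that have a degree. The image of $c_0$ in $H^2(W_0,K_*)$ is the class of the elements
$\iota_wN_\gamma$. It comes from $(c_i^{r_i})_i$, so $d_F$ kills it. As $K_*/K_0^\times\cong\Z$ and $H^1(W_0,\Z)=0$, the map
$H^2(W_0,K_0^\times)\to H^2(W_0,K_*)$ is injective. Hence $d_F$ kills $c_0$.

It remains to deal with the kernel $B_0$ of the action of $W_0$ on $K_0$. Its elements induce the trivial permutation of the indices $(i,j)$,
so $B_0$ lies in $\Gamma_0$ and is central in $W_0$. The commutators of the $u_g$ give an alternating bicharacter of $B_0$. Let $B_1$ be a maximal
isotropic subgroup and $K_1=\bigoplus_{g\in B_1}K_0u_g$, a commutative semisimple algebra. The group $W_0/B_1$ acts freely on the geometric points
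of $K_1$ over $K_0^{W_0}$: an element with a fixed point lies in $B_0$ and is orthogonal to $B_1$. So $\mc C$ is a crossed product for the Galois
algebra $K_1/K_1^{W_0}$, and its Brauer class is an element $c_1\in H^2(W_0/B_1,K_1^\times)$. The inflation of $c_1$ to $W_0$ is the image of $c_0$.

An invariant homomorphism $B_1\to K_1^\times$ takes values in the roots of unity of $K_1^{W_0}$, a product of fields containing $\C$. So it extends
to the abelian group $\Gamma_0$, and then to $W_0$. By the five term exact sequence, inflation is injective on $H^2(W_0/B_1,K_1^\times)$. Thus $d_F$
kills $c_1$.\\
(b) Here $\dim T_\ft\le1$, so $\Br(k)=0$ by Tsen's theorem.\\
(c) Supercuspidal blocks give order 1, and Example \ref{ex:torus} gives the other divisors.
\end{proof}

\section{Examples}\label{sec:exa}

Let $\eta$ be a character of $F^\times$ of order $\ell>1$ with $\eta(\varpi)=1$, and let $\chi$ be unramified of order $\ell$. Compose the surjection
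$(\eta,\chi):\mb W_F\to\mu_\ell^2$ with an irreducible $\ell$-dimensional projective representation of $\mu_\ell^2$. By Tate's theorem \cite[\S6]{Ser} the
result lifts to a representation $\sigma_\eta$ of $\mb W_F$. It is fixed by the $\ell^2$ characters in $\langle\eta,\chi\rangle$. No other character fixes it, since
each such character occurs in $\sigma_\eta\otimes\sigma_\eta^\vee$.

Suppose that $\sigma_i=\sigma_\eta$. Then $t_i=\ell$, and $\sigma_i|_{\mb I_F}$ is a sum of $\ell$ distinct characters. Both $\Fr$ and $\eta$ permute them cyclically, so
$b(\eta,i)$ is prime to $\ell$. Below we write $N=N_\eta$.

\begin{ex}[Quantum tori]\ \label{ex:torus}

Let $m\ge3$ and let $\ell>1$ divide $d_F$, so that $\eta$ exists. The characters $\eta$ and $\eta\chi$ cut out totally ramified cyclic extensions of
degree $\ell$. Let $E$ be either of them. The characters of $\mf o_E^\times$ fixed by a given nontrivial automorphism of $E/F$ form a subgroup of
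infinite index, and no group is a finite union of such subgroups. So $E^\times$ has a character whose restriction to $\mf o_E^\times$ has trivial
stabilizer. It induces to a representation of $\mb W_F$ which is irreducible on $\mb I_F$.

In this way we get $\sigma_2$ fixed by $\eta$, and $\sigma_3,\dots,\sigma_m$ fixed by $\eta\chi$, all of dimension $\ell$ and with $t_i=1$. After twisting we may
assume that they are pairwise inertially inequivalent. Take $\sigma_1=\sigma_\eta$, and let $\omega_i$ be the representation of $D^\times$ with parameter
$\sigma_i\otimes{\rm Sym}^{d/\ell-1}$. Then $e_i=1$, $r_i=h$ and $\varrho_i=y_i$. The group $\Gamma$ fixes the index 1, so $\Gamma=\langle\eta\rangle$.

Put $b=b(\eta,1)$ and take $b(\eta,i)=0$ for $i>1$. Then
\[
\deg y_1=\ell,\qquad\deg N=hb,\qquad N^\ell\in\C^\times y_1^{hb}.
\]
Further $N$ commutes with $y_1$ and $y_2$, while $Ny_iN^{-1}=\chi(\varpi)y_i$ for $i\ge3$. As $hb$ is prime to $\ell$, the elements $N$ and $y_1$ generate
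an infinite cyclic group modulo scalars. It has a generator $u=N^ay_1^{a'}$ of degree 1, with $a$ prime to $\ell$. So $\mc E^\sharp/\C^\times$ is free
abelian on
\[
U_1=u/y_2,\qquad U_2=y_3/y_2,\qquad z_i=y_i/y_3\quad(i\ge4),
\]
and $\mc N=\C^\times$. By Theorem \ref{thm:main}
\[
\mc A_\ft\cong\C\langle U_1^{\pm1},U_2^{\pm1}\rangle\big/\big(U_1U_2-\chi(\varpi)^aU_2U_1\big)\;\otimes\;\C[z_4^{\pm1},\dots,z_m^{\pm1}].
\]
Hence $\beta_\ft$ is the symbol $(U_1^\ell,U_2^\ell)_\ell$ over $\C(U_1^\ell,U_2^\ell,z_4,\dots,z_m)$, which has order $\ell$.
\end{ex}

\begin{ex}[Trivial cocycle, nontrivial Brauer class]\

Let $D$ be a quaternion algebra, $h=1$, $\ell=2$ and $m=3$. Take $\sigma_1=1$, $\sigma_2=\eta$ and $\sigma_3=\sigma_\eta$, with $b(\eta,i)=0,0,1$. Then
$\Gamma=\{1,\eta\}$ and $N$ has degree 1. It interchanges $y_1$ and $y_2$, and $N^2\in\C^\times y_3$. So $\mc E^\sharp$ is generated by $\C^\times$, $g=Ny_1^{-1}$ and
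$v=y_1/y_2$, and
\[
\mc A_\ft\cong\C\big[\langle g,v\mid gvg^{-1}=v^{-1}\rangle\big].
\]
This is the untwisted group algebra of the fundamental group of the Klein bottle. It is a noncommutative domain, so $\beta_\ft\ne0$.
\end{ex}

\begin{ex}[Nontrivial cocycle, trivial Brauer class]\

We recover the example of Roche \cite[\S4]{Roc} for $\SL_8(F)$, see also \cite[\S11.8]{GoRo} and \cite{AFO,AuPl}. Here $h=0$ and $\ell=4$.
The representation $\sigma_1$ has dimension 2 and stabilizer $\{1,\eta^2\}$, $\sigma_2=\sigma_1\otimes\eta$, and $\sigma_3$ has dimension 4 and stabilizer
$\langle\eta\chi\rangle$. Then $N^4=1$, and $N$ interchanges $y_1$ and $y_2$ and multiplies $y_3$ by $\chi(\varpi)=\pm\sqrt{-1}$. We find
$\mc N=\mc N_1=\C^\times\langle N^2\rangle$. Its centralizer is generated by $\C^\times$, $N$, $y_1/y_2$ and $u=y_3^2/y_1y_2$. Thus
$\Omega_\psi\cong(\Z\rtimes\Z/2\Z)\times\Z$, and $\kappa_\psi$ is nontrivial because $NuN^{-1}=-u$. Nevertheless $\beta_\ft=0$, by Theorem \ref{thm:order}.a.
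\end{ex}

\section{Index of notations}

\noindent
Section \ref{sec:not}: $\mc A_\ft$, $A_\chi$, $\tw{\mc E}$, $G^\flat$, $\cH_\aff$, $\Hom^\gamma$, $\iota_w$, $\phi_s$, $\Pi_i$, $\Pi_\ft$, $q_i$, $r_i$, $\varrho_i$,
$\Sigma_i$, $t_i$, $T_i$, $\theta_s$, $V_i$, $y_i$.\\
Section \ref{sec:Galois}: $a_\gamma$, $b(\gamma,i)$, $c_i$, $\mc E$, $\mc E^\flat$, $\mc E_\psi$, $\Gamma$, $\kappa_\psi$, $L^\flat$, $N_\gamma$, $\mc N$, $\mc N_1$, $\Omega_\psi$, $\mc U$, $X$, $\zeta_z$.\\
Section \ref{sec:GL}: $\mc B$, $J_{Q'|Q}$, $\mc L$, $\mc M$, $\Pi$, $Y$.\\
Section \ref{sec:Hecke}: $e_\psi$, $\Pi^\flat$, $\xi$.\\
Section \ref{sec:Morita}: $\beta_\ft$, $d_F$, $\mc Q$, $\mf R_\ft$, $T_\ft$, $W_\ft$, $Z$.

\begin{thebibliography}{ABPS3}

\bibitem[AbOh]{AbOh} N. Abe, K. Ohara,
``Supercuspidal blocks and the local Langlands correspondence'', arXiv:2610.27924.

\bibitem[AFMO]{AFMO} J.D. Adler, J. Fintzen, M. Mishra, K. Ohara,
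``Structure of Hecke algebras arising from types'', arXiv:2408.07801.

\bibitem[AFO]{AFO} J.D. Adler, J. Fintzen, K. Ohara,
``A depth-zero principal-series block whose Hecke algebra has a non-trivial two-cocycle'', arXiv:2510.07391.

\bibitem[ABPS1]{ABPS1} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
``Hecke algebras for inner forms of $p$-adic special linear groups'', arXiv:1406.6861.

\bibitem[ABPS2]{ABPS2} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
``The local Langlands correspondence for inner forms of $\SL_n$'', arXiv:1305.2638.

\bibitem[ABPS3]{ABPS3} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
``Smooth duals of inner forms of $\GL_n$ and $\SL_n$'', arXiv:1505.04361.

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld,
``Affine Hecke algebras for Langlands parameters'', arXiv:1701.03593.

\bibitem[AuPl]{AuPl} A.-M. Aubert, R. Plymen,
``A twisted Hecke algebra, then and now, and a Klein bottle of tempered representations'', arXiv:2603.03027.

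\bibitem[AuGo]{AuGo} M. Auslander, O. Goldman,
``The Brauer group of a commutative ring'', Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem[GoRo]{GoRo} D. Goldberg, A. Roche,
``Hecke algebras and $\SL_n$-types'', Proc. London Math. Soc. \textbf{90} (2005), 87--131.

\bibitem[Hei]{Hei} V. Heiermann,
``Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique:
le cas des groupes classiques'', Selecta Math. \textbf{17} (2011), 713--756.

\bibitem[HeVi]{HeVi} G. Henniart, M.-F. Vign\'eras,
``A Satake isomorphism for representations modulo $p$ of reductive groups over local fields'',
J. reine angew. Math. \textbf{701} (2015), 33--75.

\bibitem[HiSa]{HiSa} K. Hiraga, H. Saito,
``On L-packets for inner forms of $\SL_n$'', Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1013.

\bibitem[Lus]{Lus} G. Lusztig,
``Affine Hecke algebras and their graded version'', J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

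\bibitem[Nie1]{Nie1} S. Nie, ``Types for reductive $p$-adic groups'', arXiv:2612.43284.

\bibitem[Nie2]{Nie2} S. Nie, ``Hecke algebras of types'', arXiv:2612.44420.

\bibitem[Ren]{Ren} D. Renard,
\emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours sp\'ecialis\'es \textbf{17}, Soc. Math. France, 2010.

\bibitem[Roc]{Roc} A. Roche,
``Parabolic induction and the Bernstein decomposition'', Compositio Math. \textbf{134} (2002), 113--133.

\bibitem[S\'ec]{Sec} V. S\'echerre,
``Repr\'esentations lisses de $\GL_m(D)$ III: types simples'', Ann. Sci. \'Ec. Norm. Sup. \textbf{38} (2005), 951--977.

\bibitem[S\'eSt]{SeSt} V. S\'echerre, S. Stevens,
``Smooth representations of $\GL_m(D)$ VI: semisimple types'', Int. Math. Res. Not. (2012), 2994--3039.

\bibitem[Ser]{Ser} J.-P. Serre,
``Modular forms of weight one and Galois representations'', in: \emph{Algebraic number fields}, Academic Press, 1977, 193--268.

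\bibitem[Sol]{Sol} M. Solleveld,
``Endomorphism algebras and Hecke algebras for reductive $p$-adic groups'', J. Algebra \textbf{606} (2022), 371--470.

\bibitem[Tad]{Tad} M. Tadi\'c,
``Notes on representations of non-archimedean $\SL(n)$'', Pacific J. Math. \textbf{152} (1992), 375--396.

\bibitem[Wal]{Wal} J.-L. Waldspurger,
``La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)'',
J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[YuYu]{YuYu} J.-K. Yu, J. Yu, ``Construction of types'', arXiv:2612.48729.

\end{thebibliography}

\end{document}
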